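\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{c}}
\newcommand{\hi}{\overline{c}}
\newcommand{\AIE}{\mathit{AIE}}
\newcommand{\CATE}{\mathit{CATE}}

\title{Detecting Causal Mechanisms\\ When the Outcome Scale Is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Slough show that, under exclusion assumptions, heterogeneous treatment effects imply that a mechanism is active for at least one unit. Their inference fails if the recorded outcome is a non-linear transformation of the outcome for which exclusion holds. Keeping their assumptions, we give necessary and sufficient conditions for inferring activation when that transformation is monotone and unknown. The covariate is arbitrary and the outcome may be binned or censored. When the distortion of the scale is bounded, we also obtain the sharp lower bound on the size of the indirect effect. When it is unrestricted, the criterion is a stochastic dominance condition, which must be relaxed for covariates with infinite support. Exclusion alone never yields a positive lower bound on the share of units affected. We find the sharp bound on that share when the other channels shift all units equally.
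\end{abstract}

Researchers often defend an explanation by showing that a treatment works better where the explanation says it should. Fu and Slough (2024) find this use of heterogeneous treatment effects (HTEs) in almost half of the quantitative articles in three leading political science journals, and they identify what it requires. If a covariate moderates neither the direct effect nor any rival mechanism, then HTEs in that covariate imply that the focal mechanism is active for some unit (their Propositions 1 and 2).

That result needs the outcome to be recorded on the scale on which the exclusion assumptions hold. A theory may concern utility while the data contain ratings or votes. For such transformed outcomes, Fu and Slough conclude that neither the presence nor the absence of HTEs speaks to activation (their Propositions 4 and 5). They leave open whether other features of the data do.

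We ask exactly which distributions of a transformed outcome imply that the mechanism is active. The answer depends on one family of curves. At each threshold of the outcome, take a weighted contrast of the subgroup effects on the probability of exceeding that threshold. Suppose the slopes of the unknown transformation differ by at most a factor $\kappa$. Then activation follows if and only if some curve has more than $\kappa$ times as much area above zero as below it. The case $\kappa=1$ contains the result of Fu and Slough.

This paper makes three contributions. First, it characterizes when activation can be inferred, at every level of distortion, under the original exclusion assumptions. The closest antecedents study removable interactions (Loftus 1978; Berrington de Gonz\'alez and Cox 2007) and whether rescaling can reverse the sign of a given comparison (Nielsen 2015; Schr\"oder and Yitzhaki 2017; Bond and Lang 2019; Kaiser and Vendrik 2023). Kaiser and Lepinteur (2025) compute the least non-linear rescaling that reverses a coefficient. For two groups and an unpooled outcome, our criteria reduce to the known sign condition of this literature and to an area ratio of the kind used in almost stochastic dominance (Leshno and Levy 2002). With more groups, the question is whether a single scale removes all differences at once, and pairwise comparisons do not settle it.

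Second, we bound the size of the mechanism. When the distortion is bounded, we find the smallest mean absolute indirect effect consistent with the data. Pooled outcomes are treated as interval data, in the manner of Manski and Tamer (2002). Unlike the identification strategy of Fu (2024), ours does not use a measured mediator.

Third, we ask how many units the mechanism affects. Under exclusion alone, ``at least one'' cannot be raised to any positive share. Under a stronger assumption we obtain a sharp share, including for votes and Likert items. Kwon and Roth (2024) bound a related share using a measured mediator, whereas our bound uses a moderator.

\section{Motivating Example: Three Groups and an Unknown Scale}

Consider three groups of equal size. The recorded outcome takes the values $0,1,2$. Each corresponds to one level of a latent outcome, and the two steps between levels have unknown sizes $\gamma_1,\gamma_2>0$. In every group, the control distribution is $(0.5,0.4,0.1)$. The treated distributions and the resulting conditional average treatment effects (CATEs) are as follows.

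\begin{center}
\begin{tabular}{cccc}\hline
Group & Treated distribution & Recorded CATE & Latent CATE\\ \hline
$A$ & $(0.2,0.7,0.1)$ & $0.3$ & $0.3\gamma_1$\\
$B$ & $(0.5,0.1,0.4)$ & $0.3$ & $0.3\gamma_2$\\
$C$ & $(0.4,0.4,0.2)$ & $0.2$ & $0.1(\gamma_1+\gamma_2)$\\ \hline
\end{tabular}
\end{center}

\begin{remark}
For each pair of groups, some scale equalizes the two latent CATEs. No scale equalizes all three.
\end{remark}

The three pairs are equalized by $\gamma_1=\gamma_2$, $\gamma_2=2\gamma_1$, and $\gamma_1=2\gamma_2$. But the average effect in $A$ and $B$ exceeds the effect in $C$ by $0.05(\gamma_1+\gamma_2)$, which is positive on every scale. If exclusion holds for the latent outcome, the mechanism is active.

The example suggests three points that the framework develops:
\begin{enumerate}
\item A transformed outcome can establish activation even when all effects have the same sign.
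\item The evidence lies in the effects at each threshold, which means conceal.
\item It may be necessary to pool groups to see that evidence.
\end{enumerate}

\section{Framework}

\subsection{Indirect Effects and Exclusion}

We adopt the decomposition of Fu and Slough. Treatment $Z\in\{0,1\}$ is randomized, and $X$ is a pre-treatment covariate or vector of covariates. A \emph{cell} is a value of $X$. The latent potential outcomes are $Y_z=Y(z,M_1(z),M_2(z))$, where $M_1$ is the focal mediator and $M_2$ collects the others. The indirect effect of the focal mechanism is
\[
I=Y(0,M_1(1),M_2(1))-Y(0,M_1(0),M_2(1)).
\]
The remainder $D=Y_1-Y_0-I$ is the sum of the direct effect and the indirect effect through $M_2$. All of these variables are integrable. Write $\AIE(x)=E[I\mid X=x]$. The next assumption combines their Assumptions 1 and 2.

\begin{ass}[Exclusion]\label{a:ex}
Neither the average direct effect nor the average indirect effect through $M_2$ varies with $X$.
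\end{ass}

It follows that, for an unknown constant $\tau$,
\begin{equation}\label{eq:dec}
E[Y_1-Y_0\mid X]=\tau+\AIE(X).
\end{equation}

\subsection{Connecting Latent Outcomes to Recorded Outcomes}

The researcher records $T_z$ in place of $Y_z$. The \emph{data} are the distributions of $(X,T_0)$ and $(X,T_1)$, which randomization identifies.

A \emph{codebook} assigns to each recorded value $t$ a closed interval $[\ell(t),u(t)]$ on a reference scale. At most one endpoint of an interval is infinite. Writing $\ell_z=\ell(T_z)$ and $u_z=u(T_z)$, we suppose that
\[
Y_z=G(V_z)\quad\text{for some real }V_z\in[\ell_z,u_z],
\]
where the \emph{scale} $G:\R\to\R$ is strictly increasing and unknown, with $G(0)=0$.

For an \emph{unpooled} outcome, $\ell(t)=u(t)=t$, so $T$ is an unknown strictly increasing function of $Y$. A vote has intervals $(-\infty,0]$ and $[0,\infty)$. A Likert item has one interval per category, and $G$ moves the thresholds. In general, any non-constant monotone transformation gives a codebook through its level sets.\footnote{Closed intervals let ties at a threshold be recorded either way. A fixed tie rule only removes models, so our sufficient conditions remain valid under it. The minima in Proposition \ref{p:bounded} then become infima with the same values, as one sees by moving each $V_z$ slightly toward the interior of its interval.}

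For $1\le\kappa<\infty$, let $\G_\kappa$ contain the scales with
\[
v'-v\le G(v')-G(v)\le\kappa\,(v'-v)\qquad\text{for all }v<v'.
\]
We call $\kappa$ the \emph{distortion}. The lower slope of one only fixes the units of $Y$. Let $\bar P$ be the sum of the laws of $\ell_0,\ell_1,u_0,u_1$, restricted to $\R$, and let $\G_\infty$ contain all $\bar P$-integrable scales. We maintain two regularity conditions. If $\kappa<\infty$, then $\bar P$ has a finite first moment. If some interval is unbounded, then the finite endpoints lie in a bounded set.

\begin{definition}
A \textbf{model} is a joint distribution of the variables above, together with a scale in $\G_\kappa$, that satisfies Assumption \ref{a:ex} and reproduces the data. The data \textbf{certify activation} if $\Pr(I\ne0)>0$ in every model.
\end{definition}

\subsection{Contrasts}

Let $\X^+$ contain the cells in which $\ell_1$ and $u_0$ are almost surely finite. Let $\X^-$ contain those in which $u_1$ and $\ell_0$ are. Both sets contain every cell if all intervals are bounded. We write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$.

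\begin{definition}
A \textbf{contrast} is a bounded function $w$ with $E[w(X)]=0$ that is positive only on $\X^+$ and negative only on $\X^-$. Its \textbf{curve} is
\[
L_w(v)=E\big[w^+(X)\,(\one\{\ell_1>v\}-\one\{u_0>v\})-w^-(X)\,(\one\{u_1>v\}-\one\{\ell_0>v\})\big].
\]
\end{definition}

The data determine every curve. For an unpooled outcome,
\[
L_w(v)=E\big[w(X)\{\Pr(T_1>v\mid X)-\Pr(T_0>v\mid X)\}\big].
\]
For a pooled outcome, each unit is placed at the end of its interval that is least favorable to the contrast.

\section{Results}

We consider three cases. The first two use only Assumption \ref{a:ex}, and the third strengthens it. Proofs are in the appendix.

\subsection{Case 1: The distortion is bounded}

Define
\[
\Phi_\kappa(w)=\int_\R (L_w^+-\kappa L_w^-)\,dv,\qquad
B_\kappa=\sup_{|w|\le1}\Phi_\kappa(w),\qquad
\kappa^*=\sup_w\frac{\int L_w^+\,dv}{\int L_w^-\,dv}.
\]
The suprema run over contrasts, with $0/0=0$ and $c/0=\infty$ for $c>0$.

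\begin{prop}\label{p:bounded}
Let $1\le\kappa<\infty$, and let the covariate and codebook be arbitrary.
\begin{enumerate}
\item[(a)] For each contrast $w$, the minimum of $E[w(X)\AIE(X)]$ over models is $\Phi_\kappa(w)$.
\item[(b)] The minimum of $E|I|$ over models is $B_\kappa$.
\item[(c)] The data certify activation if and only if $B_\kappa>0$, or equivalently $\kappa<\kappa^*$. In that case $\AIE(X)$ is non-constant in every model.
\end{enumerate}
\end{prop}

Take an unpooled outcome and $\kappa=1$. Then $\Phi_1(w)=E[w(X)\CATE(X)]$, so (a), applied to $w$ and $-w$, is the identification formula of Fu and Slough. Also $B_1=\min_\tau E|\CATE(X)-\tau|$, so (c) is their theorem that HTEs make $X$ a mechanism detector variable. For such outcomes, any HTE gives $\kappa^*>1$. Their conclusion therefore survives some non-linearity, and $\kappa^*$ says exactly how much.

In the motivating example, the contrast $w=(\frac12,\frac12,-1)$ has $L_w=1/60$ on $[0,2)$ and $L_w=0$ elsewhere. Since $B_1=1/30$, we get $B_\kappa=1/30$ for every finite $\kappa$.

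The proposition also shows when nothing can be learned.

\begin{cor}\label{c:top}
Suppose that the top interval is unbounded above and that, in every cell, treated units fall in it with positive probability. Then the data do not certify activation at any $\kappa$.
\end{cor}

Here $\X^-$ is empty, so the only contrast is zero and $B_1=0$. For votes, and for Likert items with open end categories, the negative conclusion of Fu and Slough thus typically extends from CATEs to the entire distribution of the data.

\subsection{Case 2: The distortion is unrestricted}

Call $w$ a \emph{dominance contrast} if $L_w\ge0$ everywhere and $L_w$ is not identically zero. One would like such a contrast to exist whenever activation is certified. This is true for finitely many cells and false in general.

The general criterion lets the curve dip slightly below zero. Let $\rho(v)=\bar P((v,\infty))$ for $v\ge0$ and $\rho(v)=\bar P((-\infty,v])$ for $v<0$. A \emph{tolerance} is a function $e:\R\to(0,\infty)$ that is bounded away from zero on bounded sets and satisfies $\rho(v)/e(v)\to0$ as $|v|\to\infty$.

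\begin{prop}\label{p:free}
Let $\kappa=\infty$, and let the codebook be arbitrary.
\begin{enumerate}
\item[(a)] If $X$ takes finitely many values, the data certify activation if and only if a dominance contrast exists.
\item[(b)] For arbitrary $X$, the data certify activation if and only if there are $a<b$ such that, for every tolerance $e$, some contrast satisfies $L_w\ge\one_{[a,b)}-e$ everywhere.
\item[(c)] There are data with countably many cells that certify activation but admit no dominance contrast.
\end{enumerate}
\end{prop}

If the finite endpoints are bounded, all curves vanish outside one bounded set, and constant tolerances suffice in (b). The proof of (b) adapts the exhaustion argument that Yan (1980) and Kreps (1981) used in the theory of arbitrage.

Consider the corruption example of Fu and Slough. Utility is $Y_z=-\lambda z+\alpha+\varepsilon$, where $\lambda$ is corruption aversion, $\alpha$ is partisanship, and $\varepsilon$ is normal. Take these to be independent, let $\lambda$ have two values, and suppose that we record an unknown strictly increasing function of utility. The two aversion groups have the same control distribution and ordered treated distributions. Comparing them gives a dominance contrast, so activation is certified. Partisanship gives no dominance contrast, since its CATEs are equal on the utility scale. The criterion separates the informative moderator from the spurious one without knowledge of the transformation.

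\subsection{Case 3: The other channels shift all units equally}

Certification says that some units are affected. Exclusion cannot say how many.

\begin{remark}\label{r:rare}
For any $\epsilon\in(0,1)$, every model can be altered so that $\Pr(I\ne0)\le\epsilon$, without changing the data or $\AIE(\cdot)$.
\end{remark}

A bound on the share therefore needs a stronger assumption. We use one that holds in the corruption example.

\begin{ass}[Common shift]\label{a:shift}
The direct effect and the indirect effect through $M_2$ are each the same for all units, so that $D=\tau$.
\end{ass}

In this case we need no codebook. Models now have $T_z=h(Y_z)$ for an unknown non-decreasing $h$, and we assume $E|T_z|<\infty$. A \emph{one-sided chain} is a closed set $\Gamma\subset\R^2$ that is totally ordered coordinatewise and lies weakly on one side of the diagonal. Define
\[
s^*=\inf\ \Pr\big((T_0,T_1)\notin\Gamma\big),
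\]
where the infimum runs over one-sided chains and over joint distributions of $(X,T_0,T_1)$ that agree with the data. Thus $1-s^*$ is the largest share of units that could keep their order while all moving in one direction. Neither $h$ nor $\tau$ appears in this definition.

\begin{prop}\label{p:share}
Under Assumption \ref{a:shift}, every model has $\Pr(I\ne0)\ge s^*$. If $X$ or $T$ takes finitely many values, $s^*$ is the infimum of $\Pr(I\ne0)$ over models, and it is attained when $T$ does. Sharpness can fail when neither does.
\end{prop}

A common increasing map between potential outcomes also underlies the changes-in-changes model of Athey and Imbens (2006). Proposition \ref{p:share} measures how many units must depart from such a map.

For $T\in\{1,\dots,Q\}$, one computes $s^*$ by solving a linear program for each of finitely many chains. Its positivity has a simple test. For $1\le j,k<Q$, let
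\[
m_{jk}(x)=\Pr(T_0\le j\mid X=x)-\Pr(T_1\le k\mid X=x).
\]

\begin{cor}\label{c:likert}
Under Assumption \ref{a:shift}, with $Q$ categories,
\[
s^*\ge\max_{j,k}\ \max\Big\{\min\big(E[m_{jk}^+],E[m_{jk}^-]\big),\ \min\big(E[m_{jj}^+],E[m_{kk}^-]\big)\Big\}.
\]
The data certify activation if and only if the right side is positive. For a binary outcome, $s^*=\min\big(E[\CATE(X)^+],E[\CATE(X)^-]\big)$.
\end{cor}

With votes, only a reversal of sign is informative. A third category changes this. Let one of two equal groups move from $(0.6,0.2,0.2)$ to $(0.2,0.2,0.6)$, and the other from $(0.2,0.6,0.2)$ to $(0.1,0.6,0.3)$. Treatment raises the outcome in both. Yet $m_{12}$ is $0.2$ in the first group and $-0.5$ in the second, so the mechanism is active for at least 10\% of units.

\subsection{Summary of results}

\begin{center}\small
\begin{tabular}{p{5.2cm}p{5.9cm}p{3.6cm}}\hline
Setting & Activation is certified exactly when & Sharp lower bound\\ \hline
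Exclusion, $\kappa=1$, unpooled & HTEs exist (Fu and Slough) & $E|I|\ge B_1$\\
Exclusion, $\kappa<\infty$ & $\kappa<\kappa^*$ & $E|I|\ge B_\kappa$\\
Exclusion, $\kappa=\infty$, finite $X$ & a dominance contrast exists & \\
Exclusion, $\kappa=\infty$, any $X$ & dominance holds up to every tolerance & \\
Common shift, $Q$ categories & $s^*>0$ & $\Pr(I\ne0)\ge s^*$\\ \hline
\end{tabular}
\end{center}

\section{Guidance for Research Design}

\textbf{Report the distortion needed to remove the heterogeneity.} The number $\kappa^*$ is a sensitivity measure for the outcome scale, and it comes with finite-sample inference. Suppose there are $m$ cells with known shares $p_x$, random samples of size $n_{zx}$ from each arm and cell, and endpoints in $[0,R]$. Put $\epsilon_{zx}=\sqrt{\log(8m/\alpha)/(2n_{zx})}$. An empirical distribution function deviates from the truth by more than $\epsilon$ somewhere with probability at most $2\exp(-2n\epsilon^2)$ (Massart 1990). Apply this to the $4m$ distributions of endpoints. With probability at least $1-\alpha$, the sample curves $\widehat L_w$ satisfy
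\[
L_w(v)\ge\widehat L_w(v)-\sum_xp_x|w(x)|(\epsilon_{0x}+\epsilon_{1x})\qquad\text{for all }w\text{ and all }v\in[0,R).
\]
Curves vanish elsewhere. Substituting the right side into $\Phi_\kappa$ gives lower confidence bounds for all $B_\kappa$ simultaneously, and hence for $\kappa^*$. The contrast may be chosen after seeing the data.

\textbf{Use a finite $\kappa$ for continuous outcomes.} Suppose an unpooled outcome lies in $[0,1)$ and there are finitely many cells. Take $G(v)=v+M\one\{v\ge1\}$. Moving a fraction $O(1/M)$ of each treated cell to the value $1$ equalizes the latent CATEs. The data are therefore arbitrarily close in total variation to data that certify nothing. As in Bahadur and Savage (1956), no test at $\kappa=\infty$ has power above its level against such data.

\textbf{Record outcomes finely.} Pooling can only lower the curves, and open end categories can eliminate every contrast. Under Assumption \ref{a:shift}, moving from two categories to three already allows effects of one sign to be informative.

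\section{Conclusion}

An unknown outcome scale need not prevent inference about mechanisms from moderators. Under the assumptions of Fu and Slough, Propositions \ref{p:bounded} and \ref{p:free} determine when activation follows from the data, and Proposition \ref{p:bounded} gives the least size of the mechanism.

These results take exclusion as given, and they require the same transformation in all cells and both arms. The bound on the share of affected units needs a common shift. We do not have a comparable formula when $D$ varies across units but is independent of $X$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Athey, S., and G. Imbens. 2006. Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74(2).

Bahadur, R., and L. Savage. 1956. The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics} 27(4).

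Berrington de Gonz\'alez, A., and D. Cox. 2007. Interpretation of interaction: A review. \emph{Annals of Applied Statistics} 1(2).

Bond, T., and K. Lang. 2019. The sad truth about happiness scales. \emph{Journal of Political Economy} 127(4).

Fu, J. 2024. Extracting mechanisms from heterogeneous effects. arXiv:2403.04131.

Fu, J., and T. Slough. 2024. Heterogeneous treatment effects and causal mechanisms. arXiv:2404.01566.

Kaiser, C., and A. Lepinteur. 2025. Measuring the unmeasurable? Systematic evidence on scale transformations in subjective survey data. arXiv:2507.16440.

Kaiser, C., and M. Vendrik. 2023. How much can we learn from happiness data? Working paper.

Kreps, D. 1981. Arbitrage and equilibrium in economies with infinitely many commodities. \emph{Journal of Mathematical Economics} 8(1).

Kwon, S., and J. Roth. 2024. Testing mechanisms. arXiv:2404.11739.

Leshno, M., and H. Levy. 2002. Preferred by ``all'' and preferred by ``most'' decision makers: Almost stochastic dominance. \emph{Management Science} 48(8).

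Loftus, G. 1978. On interpretation of interactions. \emph{Memory \& Cognition} 6(3).

Manski, C., and E. Tamer. 2002. Inference on regressions with interval data on a regressor or outcome. \emph{Econometrica} 70(2).

Massart, P. 1990. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability} 18(3).

Nielsen, E. 2015. Achievement gap estimates and deviations from cardinal comparability. Finance and Economics Discussion Series 2015-040, Federal Reserve Board.

Rockafellar, R. T. 1970. \emph{Convex Analysis}. Princeton University Press.

Schr\"oder, C., and S. Yitzhaki. 2017. Revisiting the evidence for cardinal treatment of ordinal variables. \emph{European Economic Review} 92.

Sion, M. 1958. On general minimax theorems. \emph{Pacific Journal of Mathematics} 8(1).

Yan, J.-A. 1980. Caract\'erisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$. \emph{S\'eminaire de Probabilit\'es} XIV.
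\par}

\appendix
\section{Preliminary Results}

We use two standard theorems.
\begin{itemize}
\item \emph{Minimax} (Sion 1958). Let $K$ and $W$ be convex subsets of topological vector spaces, with $K$ compact. If $f:K\times W\to\R$ is continuous and linear in its first argument and continuous and concave in its second, then $\min_K\sup_Wf=\sup_W\min_Kf$.
\item \emph{Polyhedral separation} (Rockafellar 1970, Theorem 20.2). If two non-empty convex sets in $\R^n$ are disjoint and the first is polyhedral, some separating hyperplane does not contain the second.
\end{itemize}

Let $G$ be non-decreasing and $\bar P$-integrable, and read $G(\pm\infty)$ as $\pm\infty$. Let $r_z=\ell_z$ if this is finite, and $r_z=u_z$ otherwise. Define
\begin{gather*}
\lo_G(x)=E[G(\ell_1)-G(u_0)\mid X=x],\qquad \hi_G(x)=E[G(u_1)-G(\ell_0)\mid X=x],\\
c_G(x)=E[G(r_1)-G(r_0)\mid X=x].
\end{gather*}
Then $\lo_G\le c_G\le\hi_G$, and $c_G$ is integrable. The function $\lo_G$ is integrable on $\X^+$ and equals $-\infty$ elsewhere. Likewise $\hi_G$ is integrable on $\X^-$ and equals $+\infty$ elsewhere. For a contrast $w$, put
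\begin{equation}\label{eq:phi}
\Phi(G,w)=E[w^+\lo_G-w^-\hi_G]=\int G\,d\mu_w,
\end{equation}
with $0\cdot\infty=0$. Here $\mu_w$ is the signed measure of total mass zero with $\mu_w((v,\infty))=L_w(v)$, and $|\mu_w|\le\|w\|_\infty\bar P$. So $\Phi$ is linear and $L^1(\bar P)$-continuous in $G$. It is continuous in $w$ for the supremum norm. It is also concave in $w$, since $w^+\lo_G-w^-\hi_G$ is the minimum of $w\theta$ over $\theta\in[\lo_G,\hi_G]$.

Given any $Y_0$, $I$, and $D$, the \emph{additive construction} sets
\[
M_1(z)=zI,\qquad M_2(z)=zD,\qquad Y(z,m_1,m_2)=Y_0+m_1+m_2.
\]
Its direct effect is zero and its indirect effects are $I$ and $D$. It satisfies Assumption \ref{a:ex} whenever $E[D\mid X]$ is constant.

\begin{lem}\label{l:real}
Let $G\in\G_\kappa$, with $1\le\kappa\le\infty$.
\begin{enumerate}
\item[(i)] In every model with scale $G$, $E[w\,\AIE]\ge\Phi(G,w)$ for all contrasts $w$.
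\item[(ii)] If $\theta$ is integrable, $\lo_G\le\theta\le\hi_G$, and $\tau\in\R$, then some model has $I=\theta(X)-\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By monotonicity, $\lo_G\le E[Y_1-Y_0\mid X]\le\hi_G$. Multiply by $w$, take expectations, and use \eqref{eq:dec} and $E[w]=0$.

(ii) Take $T_0$ and $T_1$ conditionally independent given $X$, with the observed laws. If some interval is unbounded, choose $R$ so that $[-R,R]$ contains the finite endpoints. If also $\kappa=\infty$, add $(v-R)^+-(v+R)^-$ to $G$. This leaves $\lo_G,c_G,\hi_G$ unchanged, and we may now assume that $G$ is unbounded in both directions whenever some interval is unbounded.

Consider a cell with $\theta(x)\ge c_G(x)$. The placement $(V_0,V_1)=(r_0,r_1)$ gives mean effect $c_G(x)$. Now take the placement $(\ell_0,u_1)$, with infinite endpoints replaced by $\pm n$ for an integer $n\ge R$. Its mean effect equals $\hi_G(x)$ if that is finite, and otherwise tends to infinity with $n$. Use the least $n$ for which it is at least $\theta(x)$. Mixing the two placements with an independent coin gives mean effect exactly $\theta(x)$. If $\theta(x)<c_G(x)$, use $(u_0,\ell_1)$ in the same way.

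Within a cell, $Y_1-G(r_1)$ and $Y_0-G(r_0)$ have fixed, opposite signs. Hence
\[
E|Y_1-G(r_1)|+E|Y_0-G(r_0)|=E|\theta-c_G|<\infty.
\]
Set $I=\theta(X)-\tau$ and $D=Y_1-Y_0-I$. Then $E[D\mid X]=\tau$, and the additive construction gives the model.
\end{proof}

\begin{lem}\label{l:dual}
For $G\in\G_\kappa$, let $F(\tau)=E[(\lo_G-\tau)^++(\tau-\hi_G)^+]$. Then $F$ attains its minimum, and $\min_\tau F(\tau)=\max_{|w|\le1}\Phi(G,w)$. Moreover, some model has $E|I|$ equal to this value.
\end{lem}

\begin{proof}
The function $F$ is finite and convex. If $\X^+$ and $\X^-$ both have positive probability, then $F\to\infty$ at both ends. Otherwise some interval is unbounded, so $c_G$ is bounded, and $F$ vanishes for all sufficiently negative or all sufficiently positive $\tau$. In either case a minimizer $\tau^*$ exists.

For a contrast with $|w|\le1$, we have pointwise
\begin{equation}\label{eq:pt}
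w^+(\lo_G-\tau^*)+w^-(\tau^*-\hi_G)\le(\lo_G-\tau^*)^++(\tau^*-\hi_G)^+ .
\end{equation}
Taking expectations gives $\Phi(G,w)\le F(\tau^*)$. Next define
\[
w_1=\one\{\lo_G>\tau^*\}-\one\{\hi_G\le\tau^*\},\qquad
w_2=\one\{\lo_G\ge\tau^*\}-\one\{\hi_G<\tau^*\}.
\]
The right and left derivatives of $F$ at $\tau^*$ are $-E[w_1]$ and $-E[w_2]$. So $E[w_1]\le0\le E[w_2]$, and some convex combination $w$ has mean zero. It equals $1$ where $\lo_G>\tau^*$ and $-1$ where $\hi_G<\tau^*$. Elsewhere it is positive only if $\lo_G=\tau^*$ and negative only if $\hi_G=\tau^*$. It is therefore a contrast, and it gives equality in \eqref{eq:pt}.

Finally, let $\theta(x)$ be the point of $[\lo_G(x),\hi_G(x)]$ nearest to $\tau^*$. Then $E|\theta-\tau^*|=F(\tau^*)$, and Lemma \ref{l:real}(ii) gives the model.
\end{proof}

\section{Proofs of Propositions}

\subsection{Proof of Proposition \ref{p:bounded}}

The scales in $\G_\kappa$ are the functions $G(v)=\int_0^v\gamma$ with $\gamma\in K=\{\gamma\in L^\infty(\R):1\le\gamma\le\kappa\}$. Since $\mu_w$ has mass zero and a finite first moment, $L_w$ is integrable, and Fubini's theorem gives $\Phi(G,w)=\int L_w\gamma\,dv$. The minimum over $K$ is $\Phi_\kappa(w)$. It is attained by $\gamma=1$ where $L_w\ge0$ and $\gamma=\kappa$ elsewhere.

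(a) Lemma \ref{l:real}(i) gives the lower bound. To attain it, use the minimizing scale in Lemma \ref{l:real}(ii), with $\theta=\lo_G$ where $w>0$, $\theta=\hi_G$ where $w<0$, and $\theta=c_G$ elsewhere.

(b) If $|w|\le1$, then $E|I|\ge E[wI]\ge\Phi_\kappa(w)$. So $E|I|\ge B_\kappa$ in every model. The set $K$ is convex and weak-$*$ compact, and $\int L_w\gamma\,dv$ is weak-$*$ continuous in $\gamma$. By the minimax theorem, some $G\in\G_\kappa$ has $\sup_{|w|\le1}\Phi(G,w)=B_\kappa$. Lemma \ref{l:dual} then gives a model with $E|I|=B_\kappa$.

(c) By (b), a model with $I=0$ exists exactly when $B_\kappa=0$. Since $\Phi_\kappa$ is positively homogeneous, $B_\kappa>0$ exactly when some contrast has $\int L_w^+>\kappa\int L_w^-$, that is, when $\kappa<\kappa^*$. For such a contrast, (a) gives $E[w\,\AIE]>0$, so $\AIE$ is not constant. \qed

\subsection{Proof of Proposition \ref{p:free}}

\emph{Part (b), sufficiency.} Suppose the condition holds for $a<b$, and take any model, with scale $G$. Since $1+|G|$ is $\bar P$-integrable, there is a function $\eta\ge1$ with $\eta(v)\to\infty$ as $|v|\to\infty$ and $\int(1+|G|)\eta\,d\bar P<\infty$. Define the finite measure
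\[
dN=\epsilon\Big(\eta\,d\bar P+\frac{\exp(-|v|)}{1+|G(v)|}\,dv\Big),
\]
with $\epsilon>0$ so small that $\int|G|\,dN<G(b)-G(a)$. Let $e(v)=N((v,\infty))$ for $v\ge0$ and $e(v)=N((-\infty,v])$ for $v<0$. This is a tolerance, so some contrast has $L_w\ge\one_{[a,b)}-e$.

The measure $\mu=\mu_w-\delta_b+\delta_a$ has mass zero and satisfies $\mu((v,\infty))\ge-e(v)$ for all $v$. Taking monotone limits, $\mu(H)\ge-N(H)$ for every upper half-line $H$ that omits $0$, and $\mu(H)\le N(H)$ for every lower half-line that omits $0$. The non-empty sets $\{G>s\}$ and $\{G<-s\}$, for $s>0$, are such half-lines. Integrating over $s$ gives $\int G\,d\mu\ge-\int|G|\,dN$. Therefore
\[
\Phi(G,w)\ge G(b)-G(a)-\int|G|\,dN>0,
\]
and Lemma \ref{l:real}(i) shows that $\Pr(I\ne0)>0$.

\medskip\noindent\emph{Part (b), necessity.} Suppose the condition fails. Fix $a<b$, and choose a tolerance $e$ for which no contrast satisfies the inequality. Let
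\[
\sigma_c(v)=\one\{v>c\}-\one\{0>c\},\qquad c\in\R.
\]
The functions $\sigma_c/e(c)$ form a relatively compact subset of $L^1(\bar P+\delta_a+\delta_b)$. Indeed, for large $|c|$ the norm is $\rho(c)/e(c)$, which tends to zero. A bounded sequence of values of $c$ has a monotone subsequence along which $1/e(c)$ converges, and dominated convergence applies to it. The closed convex hull $K$ of these functions is therefore compact.

Convex combinations of these functions are non-decreasing, vanish at $0$, and are bounded at $v$ by $1/\inf_{|c|\le|v|}e(c)$. By Helly's selection theorem, every element of $K$ is represented by a non-decreasing function $G:\R\to\R$ with $G(0)=0$.

Let $\Psi(G,w)=G(b)-G(a)-\Phi(G,w)$. For each contrast $w$, there is a $c$ with
\[
\Psi\big(\sigma_c/e(c),w\big)=\frac{\one_{[a,b)}(c)-L_w(c)}{e(c)}>1 .
\]
Apply the minimax theorem to $-\Psi$ on $K$ and the convex cone of all contrasts. It yields $G_{ab}\in K$ with $\Psi(G_{ab},w)\ge1$ for every $w$. Taking $w=0$ gives $G_{ab}(b)>G_{ab}(a)$. Replacing $w$ by large multiples gives $\Phi(G_{ab},w)\le0$ for every $w$.

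List the functions obtained from rational pairs $a<b$ as $G_1,G_2,\dots$. Choose $\epsilon_n>0$ with
\[
\sum_n\epsilon_n\big(\|G_n\|_{L^1(\bar P)}+|G_n(n)|+|G_n(-n)|\big)<\infty .
\]
Then $G=\sum_n\epsilon_nG_n$ converges pointwise and in $L^1(\bar P)$, and it is strictly increasing. So $G\in\G_\infty$ and $\Phi(G,w)\le0$ for all contrasts. Lemma \ref{l:dual} gives a model with $I=0$.

\medskip\noindent\emph{Part (a).} Curves are right-continuous. A suitable multiple of a dominance contrast therefore has $L_w\ge\one_{[a,b)}$ for some $a<b$, and (b) gives certification.

Conversely, suppose activation is certified, and discard cells of probability zero. By Lemma \ref{l:dual} there is a non-zero contrast, so $\X^+$ and $\X^-$ are non-empty. Put
\[
\alpha_x(v)=\Pr(\ell_1>v\mid x)-\Pr(u_0>v\mid x),\qquad
\beta_x(v)=\Pr(u_1>v\mid x)-\Pr(\ell_0>v\mid x),
\]
so that $\alpha_x\le\beta_x$. For any positive integrable $\gamma$, the scale $G(v)=\int_0^v\gamma$ is bounded and lies in $\G_\infty$. It has $\lo_G(x)=\int\alpha_x\gamma$ on $\X^+$ and $\hi_G(x)=\int\beta_x\gamma$ on $\X^-$. As $\gamma$ varies, the vectors
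\[
\Big(\int(\alpha_x-\beta_{x'})\gamma\,dv\Big)_{(x,x')\in\X^+\times\X^-}
\]
form a convex cone $C$. This cone misses the non-positive orthant. Otherwise some constant would lie between $\lo_G$ and $\hi_G$ in every cell, and Lemma \ref{l:real}(ii) would give a model with $I=0$.

Both sets are cones, so polyhedral separation gives a vector $\lambda\ge0$ whose inner product with the elements of $C$ is non-negative and not always zero. Hence $\Lambda=\sum\lambda_{xx'}(\alpha_x-\beta_{x'})$ is non-negative almost everywhere and not identically zero. By right-continuity it is non-negative everywhere.

Let $A_x=\sum_{x'}\lambda_{xx'}$ and $A'_x=\sum_{x'}\lambda_{x'x}$, with empty sums equal to zero. Then $w(x)=(A_x-A'_x)/\Pr(X=x)$ is a contrast, and
\[
L_w=\Lambda+\sum_x\min(A_x,A'_x)(\beta_x-\alpha_x)\ge\Lambda .
\]
So $w$ is a dominance contrast.

\medskip\noindent\emph{Part (c).} Let the outcome be unpooled, and let $X$ take each value $k=0,1,2,\dots$ with probability $p_k>0$. In cell $0$, let $T_0=T_1=0$. In cell $k\ge1$, let $(T_0,T_1)$ equal $(0,1)$, $(2,1)$, and $(k+1,k+2)$ with probabilities $\frac13$, $\frac1{3k}$, and $\frac13$, and let it equal $(0,0)$ otherwise.

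If $I=0$, cell $0$ forces $\tau=0$. Cell $k$ then requires
\[
[G(1)-G(0)]+[G(k+2)-G(k+1)]=\frac{G(2)-G(1)}{k},
\]
which fails for large $k$. So activation is certified. However, $L_w=p_kw(k)/3$ on $[k+1,k+2)$ for $k\ge1$, and $L_w=-\sum_{k\ge1}p_kw(k)/(3k)$ on $[1,2)$. Thus $L_w\ge0$ forces $w(k)=0$ for all $k\ge1$, and then $L_w=0$. \qed

\subsection{Proof of Remark \ref{r:rare}}

Let $\xi$ be an independent Bernoulli variable with mean $\epsilon$. Keep $Y_0$ and $Y_1$, and set $I'=\xi\,\AIE(X)/\epsilon$ and $D'=Y_1-Y_0-I'$. Then $E[I'\mid X]=\AIE(X)$ and $E[D'\mid X]=\tau$. Apply the additive construction. \qed

\subsection{Proof of Proposition \ref{p:share}}

\emph{Lower bound.} A unit with $I=0$ has $(T_0,T_1)=(h(Y_0),h(Y_0+\tau))$. The closure of $\{(h(y),h(y+\tau)):y\in\R\}$ is a one-sided chain. Hence $\Pr(I\ne0)\ge s^*$.

\medskip\noindent\emph{A construction.} Suppose integrable variables $V_z$ and a non-decreasing $h_0$ reproduce the data through $T_z=h_0(V_z)$. Suppose also that $V_1=\varphi(V_0)$ on an event $S$, where $\varphi$ is an increasing homeomorphism of $\R$ with $\inf_v(\varphi(v)-v)>0$.

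We solve Abel's equation $G\circ\varphi=G+1$ in the usual way. Map $[0,\varphi(0)]$ linearly onto $[0,1]$, and extend by $G(\varphi^n(v))=G(v)+n$ for all integers $n$. This $G$ is an increasing homeomorphism with at most linear growth. Set $Y_z=G(V_z)$, $h=h_0\circ G^{-1}$, $D=1$, and $I=Y_1-Y_0-1$. The additive construction gives a model with $I=0$ on $S$.

Now fix a joint distribution of $(X,T_0,T_1)$ and a one-sided chain $\Gamma$ of probability $M>0$. We treat chains above the diagonal. For the others, exchange the two arms and take $D=-1$. It suffices to apply the construction with $\Pr(S)$ equal to, or arbitrarily close to, $M$.

\medskip\noindent\emph{Finitely many outcome values.} Label the categories $1,\dots,Q$, and let $h_0(v)=\lfloor v\rfloor$, truncated to this range. List the points of $\Gamma\cap\{1,\dots,Q\}^2$ in increasing order as $(j_i,k_i)$, for $i\le N$. For units at the $i$th point, set
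\[
V_0=j_i+\frac{i}{3N},\qquad V_1=k_i+\frac12+\frac{i}{3N}.
\]
For all other units set $V_z=T_z+\frac12$. Both displayed sequences increase strictly in $i$, and the second exceeds the first. Linear interpolation, with slope one beyond the ends, gives $\varphi$, and $\Pr(S)=M$. The infimum defining $s^*$ is attained, since there are finitely many relevant chains and each requires solving a finite linear program in every cell.

\medskip\noindent\emph{Finitely many cells.} Along $\Gamma$, both coordinates are non-decreasing functions of $T_0+T_1$. Rank the units on $\Gamma$ by this sum, breaking ties at random, so that the rank $s$ has density one on $(0,M)$. Then $T_0=t_0(s)$ and $T_1=t_1(s)$ for non-decreasing functions $t_0\le t_1$. Let $\pi_x(s)$ be the probability of cell $x$ given rank $s$.

For small $\epsilon>0$, pair the control outcome $t_0(s)$ with the treated outcome $t_1(s+\epsilon)$ in cell $x$, using the density $\min\{\pi_x(s),\pi_x(s+\epsilon)\}$ on $(0,M-\epsilon)$. This uses no more than the available mass in either arm. The leftover masses are equal within each cell and can be paired arbitrarily. Translation is continuous in $L^1$ and there are finitely many cells, so the mass paired in this way tends to $M$ as $\epsilon\to0$.

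Let $\nu$ be the sum of the laws of $T_0$ and $T_1$, and let $J(t)=t+\nu((-\infty,t))$. The intervals $[J(t),J(t)+\nu\{t\}]$ partition $\R$. Let $h_0=t$ on the interval belonging to $t$, and define
\[
v_z(s)=J(t_z(s))+s\,\nu\{t_z(s)\}.
\]
Each $v_z$ is strictly increasing, because $t_z$ can be constant on an interval only at an atom of $\nu$. Also $v_0(s)\le v_1(s)<v_1(s+\epsilon)$. Give the paired units the positions $V_0=v_0(s)$ and $V_1=v_1(s+\epsilon)$, and give the others $V_z=J(T_z)$. These are integrable because $|V_z-T_z|\le2$.

Monotone functions have countably many discontinuities. So there is a compact set $C\subset(0,M-\epsilon)$ of measure at least $M-2\epsilon$ on which $v_0(\cdot)$ and $v_1(\cdot+\epsilon)$ are continuous. Define $\varphi(v_0(s))=v_1(s+\epsilon)$ for $s\in C$. Extend $\varphi$ linearly across the gaps of $v_0(C)$ and with slope one beyond its ends. This is an increasing homeomorphism with $\inf_v(\varphi(v)-v)>0$. The construction applies to the paired units with $s\in C$, and their mass tends to $M$.

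\medskip\noindent\emph{Failure without finiteness.} Let $X$ be uniform on $(-1,1)$, with $T_0=X$ and $T_1=X+\one\{X>0\}$. These pairs lie on a one-sided chain, so $s^*=0$. All but countably many level sets of $h$ contain at most one point. Hence $Y_1=Y_0$ almost surely when $X<0$, while $Y_1>Y_0$ when $X>0$. No $\tau$ fits units in both halves, so $\Pr(I\ne0)\ge\frac12$. \qed

\subsection{Proof of Corollary \ref{c:likert}}

Let $U_{jk}=\{T_0\le j,\,T_1>k\}$ and $U'_{jk}=\{T_0>j,\,T_1\le k\}$. Under any joint distribution,
\[
m_{jk}(X)=\Pr(U_{jk}\mid X)-\Pr(U'_{jk}\mid X).
\]
So $\Pr(U_{jk})\ge E[m_{jk}^+]$ and $\Pr(U'_{jk})\ge E[m_{jk}^-]$. A chain misses at least one of $U_{jk}$ and $U'_{jk}$. A one-sided chain also misses every $U_{jj}$ or every $U'_{kk}$. This proves the inequality.

Now couple $T_0$ and $T_1$ by their quantiles within each cell. Then $\Pr(U_{jk})=E[m_{jk}^+]$ and $\Pr(U'_{jk})=E[m_{jk}^-]$. Let $\Gamma$ be the set of pairs with positive probability. Two incomparable points of $\Gamma$ would make $U_{jk}$ and $U'_{jk}$ both have positive probability for some $j,k$. Points strictly on opposite sides of the diagonal would do the same for some $U_{jj}$ and $U'_{kk}$. If the right side of the inequality is zero, $\Gamma$ is therefore a one-sided chain. Then $s^*=0$, and Proposition \ref{p:share} gives a model with $I=0$.

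For $Q=2$, we have $m_{11}=\CATE$. The sets $\{T_1\ge T_0\}$ and $\{T_1\le T_0\}$ are one-sided chains. Under the quantile coupling, their complements have probabilities $E[\CATE^-]$ and $E[\CATE^+]$, so the inequality is an equality. \qed

\end{document}
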